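# Exponential convergence to grossly determined solutions for the nonlinear Boltzmann equation, and sharp bounds for the BGK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukhtayev and Zumbrun proved exponential decay to grossly determined solutions for a linear scalar BGK model, and asked for such a result for any nonlinear kinetic equation. We prove it for the hard-sphere Boltzmann equation on $\mathbb R^3$ near a Maxwellian. We construct a forward invariant Lipschitz manifold of nonnegative states, determined by their five conserved moments, such that every small solution converges exponentially to a solution on it. The proof uses no spectral gap. It also applies to a nonlinear BGK equation. For the original linear model we find the exact range of Sobolev exponents in the decay estimate and the exact $L^2$ rate, which is $(1+t)e^{-t}$.

## 1. Introduction

### 1.1. Known results

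A family of solutions of a kinetic equation is *grossly determined* if it is invariant under the evolution and each member is determined, at each time, by its conserved moments at that time. Truesdell and Muncaster [TM] conjectured that general solutions of the Boltzmann equation approach such a family. We follow the formulation in [SZ].

Carty [C] and Sukhtayev–Zumbrun [SZ] studied the linear model
$$
\partial_tf+v\partial_xf=-f+\int_{\mathbb R} fw\,dv,\qquad w=\pi^{-1/2}e^{-v^2}. \tag{1.1}
$$
At each frequency $|\xi|<\sqrt\pi$ it has one isolated eigenvalue $\lambda^*(\xi)\in(-1,0]$, with eigenprojection $P_\xi$. Put $P_\xi=0$ for other $\xi$. Then $\hat g=P_\xi\hat f$ defines a grossly determined solution. The main theorem of [SZ, §8] is
$$
\|f(t)-g(t)\|_{L^2_xH^{-1}_w}\le Ce^{-t}\|f(0)\|_{L^2_xH^1_w}. \tag{1.2}
$$
In $L^2_xL^2_w$, [SZ, §9] gives convergence to frequency truncations of $g$ at the rates $e^{-(1-\delta)t}$, $\delta>0$. Kogelbauer and Karlin [KK] constructed the corresponding invariant subspaces for the full linearized BGK equation.

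The open problem posed in [SZ, §10] is "to verify decay to grossly determined solutions for *any* example of a nonlinear kinetic or relaxation system." The strongest result I know in this direction is due to Kogelbauer [K]. It concerns
$$
\partial_tF+v\cdot\nabla_xF=\rho^\alpha(\rho w-F),\qquad \rho=\int F\,dv,\quad w=\pi^{-d/2}e^{-|v|^2}, \tag{1.3}
$$
on $\mathbb R^d$, with $d\ge3$ and $\alpha\geq 0$. He constructs a forward invariant manifold of positive states, locally $C^1$ embedded away from equilibrium. On a subdomain, the density is a local coordinate. His main theorem makes no assertion about solutions that start off the manifold.

For the Boltzmann equation on $\mathbb R^3$, approximation by Navier–Stokes solutions is known at an algebraic rate [KMN].

### 1.2. New results

Consider the hard-sphere Boltzmann equation on $\mathbb R^3_x\times\mathbb R^3_v$:
$$
\partial_tF+v\cdot\nabla_xF=\iint |(v-u)\cdot\omega|\,\big(F(u')F(v')-F(u)F(v)\big)\,d\omega\,du, \tag{1.4}
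$$
where $\omega\in S^2$, $v'=v-((v-u)\cdot\omega)\omega$ and $u'=u+v-v'$. Write $F=\mu+\sqrt\mu f$ with $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Let $\Phi_t$ be the solution map for $f$. A hat denotes the Fourier transform in $x$. Set
$$
N_{p,\beta}(f)=\operatorname*{ess\,sup}_v\,\langle v\rangle^\beta\|\hat f(\cdot,v)\|_{L^p_\xi},\qquad \|f\|=N_{1,4}(f)+N_{4,4}(f).
$$
Let $X$ be the Banach space of real $f$ with $\|f\|<\infty$. It contains every real $f$ with $\langle v\rangle^4f\in L^\infty_v(L^1_x\cap H^2_x)$. Its norm controls $\|f\|_{L^2_{x,v}}$ and $\|\langle v\rangle^4f\|_{L^\infty_{x,v}}$. The conserved moments and their norm are
$$
\Pi f=\int(1,v,|v|^2)\sqrt\mu f\,dv,\qquad \|U\|_Y=\|\hat U\|_{L^1}+\|\hat U\|_{L^4}.
$$
Let $P=P^{(\gamma)}$ be the projection onto the eigenmodes of the linearized equation with $\operatorname{Re}\lambda\ge-\gamma$ (see §3), and let $Q=I-P$.

**Theorem 1.** There is $\gamma_0>0$ such that for each $\gamma\in(0,\gamma_0)$ there are $c,C>0$ with the following property. For every sufficiently small $\varepsilon>0$ there is a set $\mathcal M\subset\{\|f\|\le C\varepsilon\}$ satisfying (a)–(e).

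**(a) Invariant manifold.** We have $\Phi_t\mathcal M\subset\mathcal M$ for $t\ge0$, and $\mathcal M=\{b+\Psi(b):b\in D\}$. Here $D\subset PX$ contains the ball of radius $c\varepsilon$ about $0$, and $\Psi:D\to QX$ is $C\varepsilon$-Lipschitz with $\Psi(0)=0$.

**(b) Gross determinism.** For all $g,g'\in\mathcal M$, we have $\|g-g'\|\le C\|\Pi g-\Pi g'\|_Y$.

**(c) Exponential convergence.** For every $f\in X$ with $\|f\|\le c\varepsilon$ there is $g\in\mathcal M$ such that
$$
\|\Phi_tf-\Phi_tg\|\le Ce^{-\gamma t}\|Qf-\Psi(Pf)\|\qquad(t\ge0).
$$

**(d) Sharpness.** For this $\mathcal M$, (c) fails with any exponent larger than $\gamma$. Moreover, $\|\Phi_tg-\Phi_tg'\|\ge ce^{-\gamma t}\|g-g'\|$ for $g,g'\in\mathcal M$.

**(e) Positivity.** The distribution $F$ corresponding to any $g\in\mathcal M$ is nonnegative.

By (b), a single time-independent Lipschitz map $\mathcal R:\Pi\mathcal M\to\mathcal M$ recovers the state from its moments. On $\mathcal M$ the five conservation laws therefore close exactly:
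$$
\partial_tU+\nabla_x\cdot\Pi\big(v\,\mathcal R(U)\big)=0 .
$$
By (c), the moments of every small solution agree with a solution of this system up to $O(e^{-\gamma t})$. This solves the problem of [SZ] and proves the conjecture, as formulated there, near equilibrium.

For (1.3), write $F=w(1+f)$ and use
$$
\Pi f=\int fw\,dv,\qquad \|f\|=\|\hat f\|_{L^1_\xi L^2_w}+\|\hat f\|_{L^4_\xi L^2_w}.
$$
The linearization is the $d$-dimensional form of (1.1).

**Theorem 2.** For (1.3) with $d\ge3$ and $\alpha\in\mathbb R$, Theorem 1 holds with $\gamma_0=1$.

Compared with [K], this provides attraction and a global moment coordinate. Our manifolds are only shown to be Lipschitz, and they depend on $\gamma$ and $\varepsilon$. We do not treat large data, or the nonlinear problem in dimensions one and two.

Finally we give the optimal form of (1.2). Let $\mathcal H^s=\{\phi:\sqrt w\,\phi\in H^s(\mathbb R)\}$, so that $H^1_w\subset\mathcal H^1$ and $\mathcal H^{-1}\subset H^{-1}_w$. Let
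$$
\mathcal N=\{f\in L^2_xL^2_w:\ \hat f(\xi)\in\operatorname{ran}P_\xi\text{ for a.e. }\xi\}
$$
be the space of square integrable states in the grossly determined class of [SZ].

**Theorem 3.** Let $f$ solve (1.1), and let $\hat g=P_\xi\hat f$.

1. For $s,s'\ge0$, the estimate
$$
\|f(t)-g(t)\|_{L^2_x\mathcal H^{-s'}}\le Ce^{-t}\|f(0)\|_{L^2_x\mathcal H^{s}}
$$
holds for all data and all $t\ge0$ if and only if $s>\frac12$ and $s'>\frac12$.

2. In $L^2_xL^2_w$, for all $t\ge0$,
$$
c(1+t)e^{-t}\le\sup_{\|f(0)\|\le1}\operatorname{dist}(f(t),\mathcal N)\le C(1+t)e^{-t}.
$$

### 1.3. Method

On the whole space the spectra on $PX$ and $QX$ touch, so the usual gap condition for inertial manifolds [Z] fails. However, small solutions decay integrably in a weaker norm, and that norm controls the Lipschitz constant of the nonlinearity. A dichotomy without a gap survives integrable perturbations, as in Levinson's theorem [L].

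We obtain $\mathcal M$ by letting a sphere of slow states evolve. This is related to the device in [K] of reading elapsed time from the slow amplitudes. The key estimate is (2.8), which compares trajectories of different ages uniformly. We combine it with the classical cone, graph transform and Lyapunov–Perron arguments (see [Z]). The weighted estimates in §3 follow Ukai's method [U], and Fourier $L^1\cap L^p$ norms were used for the Boltzmann equation in [DSU].

## 2. An invariant manifold theorem without a spectral gap

Let $(X,\|\cdot\|)$ be a real Banach space with a second norm $[\,\cdot\,]\le\|\cdot\|$. Let $(S_t)_{t\ge0}$ be a semigroup of bounded operators, and let $P\neq0$ be a bounded projection commuting with it. Put $Q=I-P$ and $E=PX$. Assume $S_t|_E=e^{t\Lambda}$ with $\Lambda$ bounded. This defines $S_t$ on $E$ for $t<0$ too. We make four hypotheses.

**(H1)** For some $\gamma>0$, $q>1$ and all $t\ge0$,
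$$
\|S_t\|\le C,\quad\|S_tQ\|\le Ce^{-\gamma t},\quad\|S_{-t}P\|\le Ce^{\gamma t},\quad[S_tf]\le C(1+t)^{-q}\|f\|.
$$

**(H2)** On a ball about $0$ there is a local semiflow $\Phi_t=S_t+R_t$, $0\le t\le1$, with $R_t(0)=0$ and
$$
\|R_t(f)-R_t(g)\|\le C([f]+[g])\|f-g\|.
$$

**(H3)** There is a bounded bilinear map $\Theta:E\times E\to X$ such that $\iota(a)=a+\Theta(a,a)$ satisfies, for small $a\in E$ and $0\le t\le1$,
$$
\|\Phi_t\iota(a)-\iota(S_ta)\|\le C\|a\|\int_0^t[S_sa]\,ds.
$$

**(H4)** There is a bounded linear map $\Pi:X\to Y$, with $Y$ a normed space, such that $\|a\|\le C\|\Pi a\|_Y$ on $E$.

The correction $\Theta$ will be used to obtain positivity. Constants below are independent of $\varepsilon$, $\delta$, $n$ and time.

By (H1),
$$
\|a\|_*=\sup_{t\ge0}\|S_ta\|+\int_0^\infty[S_ta]\,dt
$$
is an equivalent norm on $E$. Let $B=\{a\in E:\|a\|_*\le\varepsilon\}$ and $\Sigma=\{a\in E:\|a\|_*=\varepsilon\}$.

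**Proposition 4.** For small $\varepsilon$, the set
$$
\mathcal M=\{0\}\cup\{\Phi_t\iota(a):a\in\Sigma,\ t\ge0\} \tag{2.1}
$$
satisfies (a), (b), (c) and the lower bound in (d). If (c) holds with an exponent $\gamma'$, then $\|S_tQ\|\le C'e^{-\gamma't}$ for some $C'$.

### Step 1. Global estimates and cones

**Lemma 5.** For small $\delta$ and $\|f\|,\|g\|\le\delta$, the solutions exist for all $t\ge0$. With $h(t)=\Phi_tf-\Phi_tg$,
$$
\|\Phi_tf\|+(1+t)^q\big([\Phi_tf]+[P\Phi_tf]\big)\le C\|f\|, \tag{2.2}
$$
$$
\|h(t)-S_th(0)\|\le C\delta\|h(0)\|. \tag{2.3}
$$
If also $\|Qh(0)\|\le\theta\|Ph(0)\|$ with $\theta\le1$, then for all $t\ge0$,
$$
\|Qh(t)\|\le C(\theta+\delta)\|Ph(t)\|,\qquad\|Ph(t)\|\ge ce^{-\gamma t}\|h(0)\|. \tag{2.4}
$$

*Proof.* Fix $T>0$. Put $n=\lceil T\rceil$, $t_j=\min(j,T)$ and $f_j=\Phi_{t_j}f$. As long as the iterates stay small,
$$
f_k=S_{t_k}f+\sum_{j<k}S_{t_k-t_{j+1}}R_{t_{j+1}-t_j}(f_j).
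$$
Since $q>1$,
$$
\sum_{j<k}(1+t_k-t_{j+1})^{-q}(1+t_j)^{-q}\le C(1+t_k)^{-q}.
$$
Hence $W_k=\max_{j\le k}(\|f_j\|+(1+t_j)^q[f_j])$ satisfies $W_k\le C\|f\|+CW_{k-1}^2$. By induction, $W_k\le2C\|f\|$. Applying $P$ to the formula for $f_k$ bounds $[Pf_k]$ in the same way. This gives global existence and (2.2).

Put $h_j=h(t_j)$. By (H2) and (2.2),
$$
h_{j+1}=S_{t_{j+1}-t_j}h_j+r_j,\qquad\|r_j\|\le C\delta(1+j)^{-q}\|h_j\|.
$$
Thus $\max_k\|h_k-S_{t_k}h_0\|\le C\delta\max_k\|h_k\|$, which implies (2.3).

For (2.4), solve for $Qh$ forward and for $Ph$ backward:
$$
Qh_k=S_{t_k}Qh_0+\sum_{j<k}S_{t_k-t_{j+1}}Qr_j,\qquad
Ph_k=S_{t_k-T}Ph_n-\sum_{k\le j<n}S_{t_k-t_{j+1}}Pr_j.
$$
Let $p=\max_ke^{\gamma t_k}\|Ph_k\|$ and $u=\max_ke^{\gamma t_k}\|Qh_k\|$. By (H1),
$$
u\le C\theta p+C\delta(p+u),\qquad p\le Ce^{\gamma T}\|Ph_n\|+C\delta(p+u).
$$
For small $\delta$ we get $u\le C(\theta+\delta)p$ and $p\le Ce^{\gamma T}\|Ph_n\|$. Since $e^{\gamma T}\|Qh_n\|\le u$ and $\|h_0\|\le2p$, (2.4) follows. ∎

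### Step 2. Comparing trajectories of different ages

Put $I(\tau,a)=\int_0^\tau[S_ta]\,dt$. The definition of $\|\cdot\|_*$ gives
$$
\|a\|_*-\|S_\tau a\|_*\ge I(\tau,a)\qquad(\tau\ge0). \tag{2.5}
$$
In particular $S_\tau B\subset B$. For $a\ne0$, the function $\tau\mapsto\|S_\tau a\|_*$ is continuous and strictly decreasing on $\mathbb R$.

For $a\in B$ and every $\tau\ge0$ we have
$$
\|\Phi_\tau\iota(a)-\iota(S_\tau a)\|\le C\varepsilon I(\tau,a). \tag{2.6}
$$
Indeed, with $t_j=\min(j,\tau)$, the difference is the sum of the terms
$$
\Phi_{\tau-t_{j+1}}\Phi_{t_{j+1}-t_j}\iota(S_{t_j}a)-\Phi_{\tau-t_{j+1}}\iota(S_{t_{j+1}}a).
$$
By (2.3) and (H3), each has norm at most $C\varepsilon\int_{t_j}^{t_{j+1}}[S_ta]\,dt$.

Now let $a\in\Sigma$, $a'\in B$, $\tau\ge0$, and put $d=a-S_\tau a'\in E$. By (2.5),
$$
(\varepsilon-\|a'\|_*)+I(\tau,a')\le\|a\|_*-\|S_\tau a'\|_*\le\|d\|_*. \tag{2.7}
$$
The map $\iota-\mathrm{id}$ is $C\varepsilon$-Lipschitz on $B$. Therefore (2.6) and (2.7) give
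$$
\|\iota(a)-\Phi_\tau\iota(a')-d\|\le C\varepsilon\|d\|. \tag{2.8}
$$
When $\tau=0$, (2.8) holds for all $a,a'\in B$.

For integers $n\ge0$ define
$$
\mathcal G_n=\{\Phi_t\iota(a):a\in\Sigma,\ 0\le t\le n\}\cup\Phi_n\iota(B).
$$
Take two of its points, $g=\Phi_t\iota(a)$ and $g'=\Phi_{t+\tau}\iota(a')$, with $\tau\ge0$. Either $\tau=0$ or $a\in\Sigma$, so (2.8) applies. Since $d\in E$, the pair $\iota(a),\Phi_\tau\iota(a')$ satisfies the hypotheses of (2.4) with $\theta,\delta\le C\varepsilon$. Hence, uniformly in $n$,
$$
\|Q(g-g')\|\le C\varepsilon\|P(g-g')\|\qquad(g,g'\in\mathcal G_n). \tag{2.9}
$$

### Step 3. The projection covers a neighborhood of the origin

Put $D=P\iota(B)$. We show that $P\mathcal G_n=D$ for every $n$.

We use the following observation. Let $u:B\to E$ be $\frac14$-Lipschitz for $\|\cdot\|_*$. Let $\pi:E\to B$ be the radial retraction, which is $2$-Lipschitz. By the contraction principle, $\mathrm{id}+u\circ\pi$ is a bijection of $E$. Its restriction to $E\setminus B$ depends only on $u|_\Sigma$. Hence *the set $(\mathrm{id}+u)(B)$ depends only on $u|_\Sigma$.* If $u(0)=0$, then $\|u\|_*\le\varepsilon/4$, so this set contains $\frac12B$. In particular $D\supset\frac12B$.

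Clearly $P\mathcal G_0=D$. Assume $P\mathcal G_n=D$. By (2.9), the relation $PG(a)=P\iota(a)$ defines a surjection $G:B\to\mathcal G_n$, with $G=\iota$ on $\Sigma$. Also by (2.9), the map
$$
G-\mathrm{id}=(P\iota-\mathrm{id})+QG
$$
is $C\varepsilon$-Lipschitz, with $C$ independent of $n$.

By the strict monotonicity in Step 2, every $b\in B$ can be written uniquely as
$$
b=S_\tau a,\qquad(\tau,a)\in\big([0,1)\times\Sigma\big)\cup\big(\{1\}\times B\big).
$$
Set $J(b)=\Phi_\tau G(a)$. Then $J(B)=\mathcal G_{n+1}$, and $J=\iota$ on $\Sigma$. By the observation, applied to $PJ$ and $P\iota$, it suffices to show that $J-\mathrm{id}$ is $C\varepsilon$-Lipschitz.

Let $b=S_\tau a$ and $b'=S_{\tau+\sigma}a'$ be two such representations, with $\sigma\ge0$. Put $d=a-S_\sigma a'=S_{-\tau}(b-b')$. We claim that
$$
\|G(a)-\Phi_\sigma G(a')-d\|\le C\varepsilon\|d\|. \tag{2.10}
$$
For $\sigma=0$ this is the Lipschitz bound on $G-\mathrm{id}$. If $\sigma>0$, then $\tau<1$, so $a\in\Sigma$ and $G(a)=\iota(a)$. The map $G-\iota$ is $C\varepsilon$-Lipschitz and vanishes on $\Sigma$. Thus (2.7) gives
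$$
\|G(a')-\iota(a')\|\le C\varepsilon(\varepsilon-\|a'\|_*)\le C\varepsilon\|d\|.
$$
Now (2.3) and (2.8) imply (2.10).

Apply (2.3) at time $\tau\le1$ to the pair $G(a),\Phi_\sigma G(a')$. With (2.10) this yields
$$
\|J(b)-J(b')-(b-b')\|\le C\varepsilon\|d\|\le C\varepsilon\|b-b'\|,
$$
which completes the induction.

### Step 4. Proof of (a) and (b)

The set $\mathcal M$ is forward invariant by definition, and lies in $\{\|f\|\le C\varepsilon\}$ by (2.2). Any two of its points lie in a common $\mathcal G_n$. So (2.9) holds on $\mathcal M$, and $P\mathcal M\subset D$.

Let $b\in D\setminus\{0\}$. By (2.2), $[Pg]\le C\varepsilon(1+n)^{-q}$ for $g\in\Phi_n\iota(B)$. This is less than $[b]$ for large $n$. The point of $\mathcal G_n$ above $b$ therefore belongs to $\mathcal M$. Thus $P\mathcal M=D$, which proves (a).

For $h=g-g'$ with $g,g'\in\mathcal M$, (H4) and (2.9) give
$$
\|Ph\|\le C\|\Pi h\|_Y+C\|Qh\|\le C\|\Pi h\|_Y+C\varepsilon\|Ph\|.
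$$
This proves (b). The lower bound in (d) follows from (2.4) and (2.9).

### Step 5. Exponential convergence

Choose $\eta=c_1\varepsilon$ so that $P(f+h)\in D$ whenever $\|f\|,\|h\|\le\eta$. Let $\|f\|\le\eta$ and $f_j=\Phi_jf$. Consider sequences $h=(h_j)_{j\ge0}$ in $X$ with
$$
\|h\|_\gamma:=\sup_je^{\gamma j}\|h_j\|\le\eta.
$$
Put $r_j=R_1(f_j+h_j)-R_1(f_j)$, and define
$$
(\mathcal Th)_n=S_n\big(\Psi(P(f+h_0))-Qf\big)+\sum_{j<n}S_{n-j-1}Qr_j-\sum_{j\ge n}S_{n-j-1}Pr_j.
$$
The Lipschitz constant of $h_j\mapsto r_j$ is at most $C\varepsilon((1+j)^{-q}+e^{-\gamma j})$, which is summable in $j$. By (H1) and (a), $\mathcal T$ is $C\varepsilon$-Lipschitz for $\|\cdot\|_\gamma$. Moreover,
$$
\|\mathcal T0\|_\gamma\le C\|Qf-\Psi(Pf)\|\le C\|f\|.
$$
So for $\|f\|\le c\varepsilon$ with $c$ small, $\mathcal T$ has a fixed point, and $\|h\|_\gamma\le C\|Qf-\Psi(Pf)\|$.

The fixed point satisfies $h_{n+1}=S_1h_n+r_n$ and $Q(f+h_0)=\Psi(P(f+h_0))$. Hence $g=f+h_0$ lies in $\mathcal M$, and $\Phi_ng=f_n+h_n$. This proves (c) at integer times, and (2.3) covers the remaining times.

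Finally, suppose (c) holds with exponent $\gamma'$. For $y\in QX$ and $g\in\mathcal M$ we have $\|Qg\|\le\|Pg\|=\|P(y-g)\|$, so $\|y\|\le C\|y-g\|$. Take $f=su$ with $u\in QX$ and $s>0$ small. By (2.3), $\Phi_t(su)=sS_tu+O(s^2)$. Therefore
$$
s\|S_tu\|\le C'se^{-\gamma't}\|u\|+O(s^2).
$$
Divide by $s$ and let $s\to0$. This proves Proposition 4. ∎

## 3. Proof of Theorem 1

### 3.1. Classical facts

Equation (1.4) reads $\partial_tf=Lf+\Gamma(f,f)$, with $L=-v\cdot\nabla_x-\nu+K$. Here $\Gamma=\Gamma^+-\Gamma^-$, where
$$
\Gamma^+(f,g)=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}\,f(u')g(v')\,d\omega\,du,
$$
and $\Gamma^-$ is the same integral with $f(u)g(v)$. Further, $\nu=\Gamma^-(\sqrt\mu,1)$ and $K=K^+-K^-$, where
$$
K^+f=\Gamma^+(f,\sqrt\mu)+\Gamma^+(\sqrt\mu,f),\qquad K^-f=\Gamma^-(f,\sqrt\mu).
$$
We use two published results.

**Kernel bounds** (Grad [Gr]; see [Gu, §2] for Gaussian weights). We have $\nu_0\langle v\rangle\le\nu\le\nu_1\langle v\rangle$ with $\nu_0>0$. The operator $\bar K=K^++K^-$ has a symmetric kernel $\mathbf k\ge0$ satisfying
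$$
\sup_v\int\mathbf k(v,u)^2du<\infty,\qquad\int\mathbf k(v,u)\frac{W(v)}{W(u)}\,du\le\frac{C_W}{\langle v\rangle}, \tag{3.1}
$$
for $W=\langle v\rangle^\beta e^{\theta|v|^2}$ with $\beta\ge0$ and $0\le\theta<\frac14$.

Thus $K$ and $\bar K$ map $L^1_v\to L^2_v$ and $L^2_v\to L^\infty_v$. By Minkowski's inequality, they are bounded from $N_{p,\beta}$ to $N_{p,\beta+1}$.

**Spectral decomposition** ([EP]; see [Ge, Theorems 1 and 2]). Let $L_\xi=-iv\cdot\xi-\nu+K$ on $L^2_v$. For every sufficiently small $\kappa>0$ there is $\sigma>0$ such that, for $\xi\ne0$,
$$
\Big\|e^{tL_\xi}-\mathbf 1_{|\xi|\le\kappa}\sum_{j=1}^4e^{t\lambda_j(|\xi|)}P_j(\xi)\Big\|_{L^2_v\to L^2_v}\le Ce^{-\sigma t}. \tag{3.2}
$$
The $\lambda_j$ are continuous, $\lambda_j(0)=0$, and $\operatorname{Re}\lambda_j\le-c_0|\xi|^2$. The $P_j(\xi)$ are measurable, uniformly bounded, mutually annihilating spectral projections, with $L_\xi P_j=\lambda_jP_j$. Finally, $\sum_jP_j(\xi)=P^0+O(|\xi|)$, where $P^0$ is the orthogonal projection onto the span of $(1,v,|v|^2)\sqrt\mu$.

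Fix $\kappa$ so that $|\lambda_j|\le\nu_0/2$ and $\|\sum_jP_j-P^0\|\le\frac12$ for $|\xi|\le\kappa$. Put $\gamma_0=\min(\sigma,c_0\kappa^2)$, so that $\gamma_0\le\nu_0/2$. For $0<\gamma<\gamma_0$, let $P$ be the Fourier multiplier
$$
P(\xi)=\mathbf 1_{|\xi|\le\kappa}\sum_{j:\ \operatorname{Re}\lambda_j(|\xi|)\ge-\gamma}P_j(\xi).
$$
It preserves real functions, because $\overline{L_\xi}=L_{-\xi}$. By (3.2), $\|e^{tL_\xi}Q(\xi)\|_{L^2_v\to L^2_v}\le Ce^{-\gamma t}$ uniformly in $\xi$.

We take $S_t=e^{tL}$ and $[f]=N_{1,4}(f)$. Below, $p\in\{1,4\}$.

### 3.2. Hypotheses (H1) and (H4)

We first show that, uniformly for $0<|\xi|\le\kappa$,
$$
|P_j(\xi)\phi(v)|\le Ce^{-|v|^2/5}\min(\|\phi\|_{L^1},\|\phi\|_{L^2}). \tag{3.3}
$$
An eigenfunction $\psi\in\operatorname{ran}P_j$ satisfies $\psi=H\psi$, where $H=(\nu+\lambda_j+iv\cdot\xi)^{-1}K$. Hence $\|\psi\|_\infty\le C\|\psi\|_2$. By (3.1), for $R$ large the operator $H_R=\mathbf 1_{|v|>R}H$ has norm at most $\frac12$ on both $L^\infty$ and $e^{-|v|^2/5}L^\infty$. Therefore $\psi=\sum_{n\ge0}H_R^n(\mathbf 1_{|v|\le R}\psi)$, and $|\psi(v)|\le Ce^{-|v|^2/5}\|\psi\|_2$. This gives the $L^2$ bound in (3.3).

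The same argument applies to $P_j^*$, since $L_\xi^*=L_{-\xi}$. By duality, $P_j$ maps $L^1\to L^2$. Writing $P_j=P_j^2$ gives the $L^1$ bound.

*The slow part.* Put $n_f(\xi)=\|\hat f(\xi,\cdot)\|_{L^1_v}$. By Minkowski's inequality, $\|n_f\|_{L^p}\le CN_{p,4}(f)$. By (3.3),
$$
|\widehat{S_tPf}(\xi,v)|\le Ce^{-|v|^2/5}\,\mathbf 1_{|\xi|\le\kappa}\,n_f(\xi)\cdot
\begin{cases}e^{-c_0|\xi|^2t},&t\ge0,\\ e^{\gamma|t|},&t\le0.\end{cases} \tag{3.4}
$$
The bound at $t=0$ also holds for $LPf$. Thus $P$ and $\Lambda=L|_E$ are bounded. Since
$$
\|e^{-c_0|\xi|^2t}\|_{L^{4/3}(|\xi|\le\kappa)}\le C(1+t)^{-9/8},
$$
(3.4) and Hölder's inequality give all the bounds of (H1) on $E$, with $q=9/8$.

*The fast part.* Let $u(t)=S_tQf$ and $T_t=e^{-t(\nu+iv\cdot\xi)}$. Duhamel's formula gives
$$
\hat u(t)=T_t\hat f-P(\xi)T_t\hat f+\int_0^te^{(t-s)L_\xi}Q(\xi)KT_s\hat f\,ds.
$$
Since $\gamma<\nu_0$, the last two terms have $L^2_v$ norm at most $Ce^{-\gamma t}n_f(\xi)$. Consequently
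$$
|K\hat u(t)|\le e^{-\nu_0t}\bar K|\hat f|+Ce^{-\gamma t}n_f(\xi),
$$
so $N_{p,0}(Ku(t))\le Ce^{-\gamma t}N_{p,4}(f)$. Now use
$$
\hat u(t)=T_t\widehat{Qf}+\int_0^tT_{t-s}K\hat u(s)\,ds.
$$
Because $K$ gains one weight, we obtain $N_{p,\beta}(u(t))\le Ce^{-\gamma t}N_{p,4}(f)$ successively for $\beta=0,\dots,4$. This completes (H1).

*The moments.* For $a\in E$ we have $\hat a=\sum_jP_j\hat a$. Hence
$$
\|\hat a(\xi)\|_{L^2_v}\le2\|P^0\hat a(\xi)\|_{L^2_v}\le C|\widehat{\Pi a}(\xi)|.
$$
Together with (3.3), this gives $\|a\|\le C\|\Pi a\|_Y$. Boundedness of $\Pi$ follows from Minkowski's inequality. This proves (H4).

### 3.3. Hypothesis (H2)

Conservation of energy gives $\langle v\rangle\le\langle v'\rangle\langle u'\rangle$. Minkowski's inequality and Young's inequality in $\xi$ then give, for $\beta=4,5$,
$$
N_{p,\beta-1}(\Gamma(f,g))+N_{p,\beta-1}(\Gamma(g,f))\le CN_{1,\beta}(f)N_{p,\beta}(g). \tag{3.5}
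$$
For $0\le t\le1$, the Dyson series gives the pointwise bound
$$
|e^{tL_\xi}\phi|\le e^{-\nu t}|\phi|+\sum_{n\ge1}\frac{\bar K^n|\phi|}{n!}.
$$
The sum gains one weight. So does the first term after integration in time, because $\int_0^te^{-\nu s}ds\le\nu^{-1}$. Hence, for $t\le1$,
$$
N_{p,4}(S_tf)\le CN_{p,4}(f),\qquad
N_{p,4}\Big(\int_0^tS_{t-s}Z(s)\,ds\Big)\le C\sup_{s\le t}N_{p,3}(Z(s)). \tag{3.6}
$$
Time integrals are taken in $L^2_{x,v}$.

For small $f_0\in X$, (3.5), (3.6) and the contraction principle give a unique solution of
$$
f(t)=S_tf_0+\int_0^tS_{t-s}\Gamma(f,f)(s)\,ds
$$
among $f\in C([0,1];L^2_{x,v})$ with $\sup_t\|f(t)\|$ small. Uniqueness gives the semiflow property. The same estimates yield
$$
\sup_{t\le1}[f(t)]\le C[f_0],\qquad\sup_{t\le1}\|f(t)-g(t)\|\le C\|f_0-g_0\|.
$$
Inserting these into the difference of the two Duhamel terms proves (H2).

### 3.4. Hypothesis (H3)

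Take $\Theta(a,a')=aa'/(4\sqrt\mu)$. Then
$$
\mu+\sqrt\mu\,\iota(a)=(\sqrt\mu+a/2)^2\ge0. \tag{3.7}
$$
By (3.4), for $a,a'\in E$ the function $\Theta(a,a')$ has Fourier support in $|\xi|\le2\kappa$, and
$$
\|\widehat{\Theta(a,a')}(\cdot,v)\|_{L^p}\le Ce^{-3|v|^2/20}[a]\,N_{p,4}(a').
$$
Consequently $\|\Theta(a,a')\|+\|L\Theta(a,a')\|\le C[a]\|a'\|$. Also $N_{p,5}(\iota(a))\le CN_{p,4}(a)$ for small $a\in E$.

Let $a_t=S_ta$ and $y(t)=\iota(a_t)$. Then $\partial_ty=Ly+\Gamma(y,y)+Z$, where
$$
Z=2\Theta(a_t,\Lambda a_t)-L\Theta(a_t,a_t)-\Gamma(y,y).
$$
The preceding bounds and (3.5) with $\beta=5$ give $\|Z(t)\|\le C\|a\|[a_t]$. By (3.5) and (3.6), the quantity $\Delta(t)=\sup_{s\le t}\|\Phi_s\iota(a)-y(s)\|$ satisfies
$$
\Delta(t)\le C\|a\|\Delta(t)+C\int_0^t\|Z(s)\|\,ds\qquad(t\le1).
$$
Absorbing the first term proves (H3). Proposition 4 now applies.

### 3.5. Positivity and sharpness

By (2.1) and (3.7), (e) follows once we know that small solutions preserve $F\ge0$. This is classical, and we include a short proof.

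Suppose $F(0)\ge0$ and $\sup_t\|f(t)\|\le\delta$. The loss frequency $\nu+\Gamma^-(f,1)$ is at least $\nu/2$ for small $\delta$. Put $\phi=F_-/\sqrt\mu$, where $F_\pm=\max(\pm F,0)$. Then $\phi\le|f|$ and $F_+\le\mu+\sqrt\mu|f|$. Integration of (1.4) along characteristics gives
$$
\phi(t,x,v)\le\int_0^te^{-\nu(t-s)/2}\big(K^+\phi+\Gamma^+(\phi,|f|)+\Gamma^+(|f|,\phi)\big)(s,x-(t-s)v,v)\,ds.
$$
So $M(t)=\sup_{s\le t}\|\langle v\rangle^4\phi(s)\|_\infty$ satisfies $M(t)\le C\int_0^tM(s)\,ds+C\delta M(t)$. For small $\delta$, Gronwall's inequality gives $M=0$. This proves (e).

Suppose (c) held with an exponent $\gamma'>\gamma$. Choose $\gamma<\gamma''<\min(\gamma',\gamma_0)$. Each $\operatorname{Re}\lambda_j$ is continuous and takes every value in $(-\gamma_0,0)$. Hence there is a nonzero $u\in(P^{(\gamma'')}-P^{(\gamma)})X\subset QX$. By (H1) for $\gamma''$, we have $\|S_tu\|\ge ce^{-\gamma''t}\|u\|$. This contradicts the last assertion of Proposition 4, and proves (d). ∎

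## 4. Proof of Theorem 3

By the symmetry $v\mapsto-v$ it suffices to treat $\xi>0$. In this section $\|\cdot\|$ is the $L^2_w$ norm, and $(\phi,\psi)=\int\phi\psi w\,dv$ is the *bilinear* pairing. Put $A=-i\xi v+(\cdot,1)1$, so that $\hat f(t)=e^{-t}e^{tA}\hat f(0)$. Define
$$
k_\phi(t)=\int e^{-i\xi vt}\phi\,w\,dv,\qquad k(t)=k_1(t)=e^{-\xi^2t^2/4}.
$$
Plancherel's theorem and the Cauchy–Schwarz inequality give
$$
\|k_\phi\|_{L^2(\mathbb R)}^2=\frac{2\pi}\xi\int|\phi|^2w^2dv,\qquad\|k_\phi\|_{L^1(\mathbb R)}\le\frac{C_s}\xi\|\phi\|_{\mathcal H^s}\quad(s>\tfrac12). \tag{4.1}
$$
Let $h(t)=e^{tA}\phi$ and $\rho=(h,1)$. With convolution taken on $[0,\infty)$, Duhamel's formula and the energy identity read
$$
(h(t),\psi)=k_{\phi\psi}(t)+(k_\psi*\rho)(t),\qquad\|h(t)\|^2=\|\phi\|^2+2\int_0^t|\rho|^2. \tag{4.2}
$$
In particular $\rho=k_\phi+k*\rho$. Thus $\rho=k_\phi+r*k_\phi$, where $r=\sum_{n\ge1}k^{*n}\ge0$. For $\phi=1$ we have $\rho=r$. Set $r(t)=0$ for $t<0$.

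For $\xi<\sqrt\pi$, the eigenvalue $z=1+\lambda^*(\xi)$ of $A$ is the root of $\int_0^\infty e^{-zy}k(y)\,dy=1$. It decreases strictly and continuously from $1$ to $0$ as $\xi$ runs from $0$ to $\sqrt\pi$. The eigenfunction and eigenprojection are
$$
e_\xi=\frac1{z+i\xi v}=\int_0^\infty e^{-zy-i\xi vy}dy,\qquad P_\xi\phi=\frac{(\phi,e_\xi)}m\,e_\xi.
$$
Here $(e_\xi,1)=1$ and $m=(e_\xi,e_\xi)=\int_0^\infty ye^{-zy}k(y)\,dy\ge c$. In particular $\|P_\xi\|\le Cz^{-2}$.

If $P_\xi\phi=0$, then $(h(t),e_\xi)=0$ for all $t$. So (4.2) gives a family of equations for the same density:
$$
\rho=k_{\phi\psi}+k_\psi*\rho,\qquad\psi=1-\beta e_\xi,\quad\beta\in\mathbb R. \tag{4.3}
$$
We shall choose $\beta$ so that convolution with $k_\psi$ is a contraction.

**Step 1: small frequencies.** Take $\beta=z+\theta\xi$, so that $\psi=\xi(iv-\theta)/(z+i\xi v)$. As $\xi\to0$, we have $\psi/\xi\to iv-\theta$ in $\mathcal H^1$. By (4.1),
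$$
\|k_\psi\|_{L^1(0,\infty)}\longrightarrow\int_0^\infty|\tau/2-\theta|e^{-\tau^2/4}d\tau=1-\sqrt\pi\,\theta+O(\theta^2).
$$
Fix a small $\theta>0$, and then a small $\xi_1>0$, so that $\|k_\psi\|_{L^1(0,\infty)}\le1-c$ and $z\ge\frac12$ for $\xi\le\xi_1$.

Since $|\psi|\le C\xi(1+|v|)$, (4.1) gives $\|k_{\phi\psi}\|_{L^2}\le C\|\phi\|$. If $P_\xi\phi=0$, then (4.3) gives $\|\rho\|_{L^2(0,\infty)}\le C\|\phi\|$. By the energy identity,
$$
\|e^{tA}(I-P_\xi)\|\le C\qquad(0<\xi\le\xi_1). \tag{4.4}
$$

**Step 2: a uniform bound through the critical frequency.** For $t\in\mathbb R$, put $r^\sharp(t)=r(t)-e^{zt}/m$ if $\xi<\sqrt\pi$, and $r^\sharp=r$ otherwise. We claim that
$$
|r^\sharp(t)|\le C\qquad(\xi\ge\xi_1,\ t\in\mathbb R). \tag{4.5}
$$
This is clear for $t<0$. Let $t\ge0$ and $\xi_1\le\xi<\sqrt\pi$, and take $\beta=1$. Then
$$
k_\psi(t)=\int_0^\infty e^{-zy}\big(k(t)k(y)-k(t+y)\big)\,dy\ge0.
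$$
Put $\ell=\int_0^\infty k_{e_\xi}(t)\,dt$. Then
$$
\ell=\int_0^\infty\frac{1-e^{-zy}}z\,k(y)\,dy\ge m,\qquad \int_0^\infty k=1+z\ell.
$$
Since $k_\psi=k-k_{e_\xi}$, we get
$$
\|k_\psi\|_{L^1(0,\infty)}=1-(1-z)\ell\le1-c.
$$

Apply (4.3) to $\phi=(I-P_\xi)1=1-e_\xi/m$, whose density is $r^\sharp$. The forcing term $k_{\phi\psi}$ is uniformly bounded for $t\ge0$, because there $0\le k,k_{e_\xi}\le1$ and $0\le k_{e_\xi^2}\le m$. This proves (4.5) for $\xi<\sqrt\pi$.

Finally, $r(t)$ is nonincreasing in $\xi$. For $\xi\ge\sqrt\pi$ it is therefore at most $C+Ce^{z(\xi')t}$ for every $\xi'\in[\xi_1,\sqrt\pi)$. Letting $\xi'\uparrow\sqrt\pi$ completes (4.5).

**Step 3: upper bounds.** Let $\xi\ge\xi_1$, and let $\phi,\psi$ be arbitrary. From (4.2) and $(\phi,e_\xi)=\int_0^\infty e^{-zy}k_\phi(y)\,dy$,
$$
(e^{tA}(I-P_\xi)\phi,\psi)=k_{\phi\psi}(t)+(k_\phi*k_\psi)(t)+\int_0^\infty\!\!\int_0^\infty r^\sharp(t-y-y')k_\phi(y)k_\psi(y')\,dy\,dy'.
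$$
The first two terms are bounded by $C\|\phi\|\|\psi\|$. By (4.1) and (4.5), the third is bounded by $C\|\phi\|_{\mathcal H^s}\|\psi\|_{\mathcal H^{s'}}$ if $s,s'>\frac12$. Duality, (4.4) and Plancherel's theorem in $x$ prove the estimate in part 1.

By the Cauchy–Schwarz inequality, the third term is also bounded by
$$
C\Big(\int_0^\infty y\,|r^\sharp(t-y)|^2dy\Big)^{1/2}\|\phi\|\|\psi\|.
$$
The same formula and bound hold for $e^{tA}$ itself, with $r$ in place of $r^\sharp$. Set $z=0$ for $\xi\ge\sqrt\pi$, so that $r(t)\le Ce^{zt}$ for $t\geq0$. For $\xi<\sqrt\pi$ and $t<0$ we have $|r^\sharp(t)|=e^{-z|t|}/m$. Combining these facts with (4.4) and (4.5), we obtain
$$
\begin{aligned}
\|e^{tA}(I-P_\xi)\|&\le C(1+t+1/z)&&(0<\xi<\sqrt\pi),\\
\|e^{tA}\|&\le C(1+t)e^{zt}&&(\xi>0).
\end{aligned} \tag{4.6}
$$
Compare $f(t)$ with the element of $\mathcal N$ whose Fourier transform is $\mathbf 1_{\{z\ge1/(1+t)\}}P_\xi\hat f(t)$. Then (4.6) gives the upper bound in part 2.

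**Step 4: necessity in part 1.** At $t=0$ the estimate forces
$$
\|P_\xi\|_{\mathcal H^s\to\mathcal H^{-s'}}=m^{-1}\|e_\xi\|_{\mathcal H^{-s}}\|e_\xi\|_{\mathcal H^{-s'}}
$$
to be essentially bounded in $\xi$. Both norms of $e_\xi$ are bounded below, since $(e_\xi,1)=1$. As $\xi\uparrow\sqrt\pi$, we have $m\to2/\pi$ and
$$
\operatorname{Re}e_\xi=\frac z{z^2+\xi^2v^2}\longrightarrow\sqrt\pi\,\delta_0
$$
in distributions. Since $\delta_0\notin H^{-1/2}$, weak compactness shows that $\|e_\xi\|_{\mathcal H^{-s}}\to\infty$ whenever $s\le\frac12$. Hence $s,s'>\frac12$ is necessary.

**Step 5: the lower bound in part 2.** Let $\xi=\sqrt\pi$. Then $k$ is a probability density on $(0,\infty)$ with mean $2/\pi$. For $T\ge1$ take $\phi=\int_0^Te^{i\xi vy}dy$. Then
$$
\|\phi\|^2\le2T,\qquad k_\phi(t)=\int_0^Tk(t-y)\,dy\ge c\quad(0\le t\le T).
$$
The function $u(t)=t$ satisfies
$$
u-k*u=\int_0^\infty\min(y,t)k(y)\,dy\le2/\pi.
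$$
Since $r\ge0$, comparison gives $\rho(t)\ge ct$ on $[0,T]$. The energy identity then gives $\|e^{TA}\phi\|\ge cT\|\phi\|$.

The vector $e^{TA}\phi$ depends continuously on $\xi$. So the same bound, with $c/2$, holds on an interval of frequencies to the right of $\sqrt\pi$. Elements of $\mathcal N$ vanish at those frequencies, and data supported there give the lower bound at time $T$. For $T\le1$, use $\|e^{TA}\phi\|\ge\|\phi\|$ instead. ∎

## 5. Proof of Theorem 2

The equation for $f$ is
$$
\partial_tf+v\cdot\nabla_xf=\Pi f-f+N(f),\qquad N(f)=\big((1+\Pi f)^\alpha-1\big)(\Pi f-f).
$$
Put $[f]=\|\hat f\|_{L^1_\xi L^2_w}$. At frequency $\xi\neq0$, the functions of $v\cdot\xi/|\xi|$ form a reducing subspace of $L^2_w$. On it the linear semigroup is that of §4, at frequency $|\xi|$. On its orthogonal complement the semigroup is $e^{-t}$ times a unitary group. Thus (4.6) holds in every dimension.

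Fix $\gamma\in(0,1)$, put $z_0=1-\gamma$, and let $P(\xi)=\mathbf 1_{\{z\ge z_0\}}P_\xi$.

*(H1).* Where $z\ge z_0/2$, use the first bound in (4.6) together with $\|P_\xi\|\le C$. Elsewhere use the second bound. This gives $\|S_tQ\|\le Ce^{-\gamma t}$.

On $E$ the semigroup multiplies by $e^{t\lambda^*(|\xi|)}$, where $-\gamma\le\lambda^*\le-c|\xi|^2$. The upper bound follows from
$$
z^{-1}-1=\int_0^\infty e^{-zy}(1-k(y))\,dy\ge c|\xi|^2.
$$
Hölder's inequality completes (H1), with $q=3d/8>1$.

*(H2) and (H3).* The semigroup is contractive for both norms. For small $f,g$, the binomial series and Young's inequality give
$$
[N(f)]\le C[f]^2,\qquad\|N(f)-N(g)\|\le C([f]+[g])\|f-g\|.
$$
The contraction principle gives (H2), as in §3.3. Gronwall's inequality gives $\|\Phi_ta-S_ta\|\le C\int_0^t\|N(S_sa)\|\,ds$ for $t\le1$, which implies (H3) with $\Theta=0$.

*(H4).* For $a\in E$ we have $\hat a=\widehat{\Pi a}/(z+i\xi\cdot v)$ with $z\ge z_0$. This gives (H4). It also gives $|a(x,v)|\le C\|a\|$.

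Proposition 4 applies. The initial states $w(1+a)$, $a\in\Sigma$, are positive for small $\varepsilon$. Along small solutions $\rho=1+\Pi f>0$, so integration of (1.3) along characteristics preserves positivity. This proves (e). Since $\lambda^*$ is continuous and takes every value in $(-1,0)$, (d) follows as in §3.5. ∎

## References

[C] T. E. Carty, Elementary solutions for a model Boltzmann equation in one dimension and the connection to grossly determined solutions, *Physica D* 347 (2017), 1–11.

[DSU] R. Duan, S. Sakamoto, Y. Ueda, An $L^1_k\cap L^p_k$ approach for the non-cutoff Boltzmann equation in $\mathbb R^3$, *SIAM J. Math. Anal.* 56 (2024).

[EP] R. Ellis, M. Pinsky, The first and second fluid approximations to the linearized Boltzmann equation, *J. Math. Pures Appl.* 54 (1975), 125–156.

[Ge] P. Gervais, Spectral study of the linearized Boltzmann operator in $L^2$ spaces with polynomial and Gaussian weights, arXiv:2010.10339.

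[Gr] H. Grad, Asymptotic theory of the Boltzmann equation II, in *Rarefied Gas Dynamics*, Vol. I, Academic Press, 1963, 26–59.

[Gu] Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, *Arch. Ration. Mech. Anal.* 197 (2010), 713–809.

[K] F. Kogelbauer, Nonlinear hydrodynamic manifolds for a BGK equation with density-dependent collision rate, arXiv:2611.40664.

[KK] F. Kogelbauer, I. Karlin, Exact hydrodynamic manifolds for the linear Boltzmann BGK equation, I and II, arXiv:2301.03069 and arXiv:2306.07103.

[KMN] S. Kawashima, A. Matsumura, T. Nishida, On the fluid-dynamical approximation to the Boltzmann equation at the level of the Navier–Stokes equation, *Comm. Math. Phys.* 70 (1979), 97–124.

[L] N. Levinson, The asymptotic nature of solutions of linear systems of differential equations, *Duke Math. J.* 15 (1948), 111–126.

[SZ] A. Sukhtayev, K. Zumbrun, Spectral decomposition and decay to grossly determined solutions for a simplified BGK model, arXiv:2012.00734.

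[TM] C. Truesdell, R. G. Muncaster, *Fundamentals of Maxwell's Kinetic Theory of a Simple Monatomic Gas*, Academic Press, 1980.

[U] S. Ukai, On the existence of global solutions of mixed problem for non-linear Boltzmann equation, *Proc. Japan Acad.* 50 (1974), 179–184.

[Z] S. Zelik, Inertial manifolds and finite-dimensional reduction for dissipative PDEs, arXiv:1303.4457.
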